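\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\atr}{\mathsf{ATR}_0}
\newcommand{\pica}{\Pi^1_1\mbox{-}\mathsf{CA}_0}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\Man}{\mathsf{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\wt}{wt}

\title{Polynomial variational problems in strong systems of arithmetic}
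\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the logical strength of the problem of minimizing $\int_0^1L(t,x,x')\,dt$ over absolutely continuous curves in $\Rb^n$, where $L$ is a non-negative polynomial. Over $\aca$, the assertion that the infimum exists is equivalent to $\pica$, and so is Ekeland's variational principle for these integrals. Both equivalences persist when $L$ is convex in $x'$. We also obtain a problem with rational data whose minimum has the Turing degree of Kleene's $\mathcal O$, and one whose infimum is not a Borel function of the endpoints. The source of this complexity is the Lavrentiev phenomenon.
\end{abstract}

\maketitle

\section{Introduction}

Reverse mathematics measures a theorem by the set existence axioms needed to prove it \cite{Simpson}. The usual scale consists of five subsystems of second-order arithmetic, namely $\rca$, $\wkl$, $\aca$, $\atr$ and $\pica$. Most of classical analysis fits within $\aca$, which is conservative over Peano arithmetic. This experience underlies Feferman's thesis that scientifically applicable mathematics has no need of impredicative definitions \cite{Feferman}.

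A few theorems of analysis do require the impredicative system $\pica$. Among them are the Cantor--Bendixson theorem and the existence of weak-$*$ closures of subspaces of $\ell_1$ \cite{HS}. Fern\'andez-Duque, Shafer and Yokoyama \cite{FSY} added Ekeland's variational principle \cite{Ekeland} to the list, and showed that its localized form has this strength even for continuous functions. Together with Towsner they then found forms of Caristi's theorem that lie between $\atr$ and $\pica$ \cite{FSTY}.

In all of these results, an instance is a set or a function given by an infinite code, and the reversal writes a sequence of trees into that code. The functionals to which Ekeland's principle is applied are of a different kind, since they are given by formulas. It is therefore natural to ask whether the strength found in \cite{FSY} belongs to variational problems themselves, or only to the generality with which functions can be coded. The same can be asked about the prospects, raised in \cite{FSY}, of approximating critical points by an algorithm.

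We answer these questions for the oldest problem of the subject, that of minimizing the \emph{action}
\[
I(x)=\int_0^1L(t,x(t),x'(t))\,dt
\]
over absolutely continuous curves $x\colon[0,1]\to\Rb^n$. We take $L$ to be a non-negative polynomial, so that a problem is specified by finitely many real numbers. We show that each of the following is equivalent to $\pica$ over $\aca$.
\begin{itemize}
\item The action has an infimum on the curves that join two given points.
\item Ekeland's principle holds for the action on $W^{1,1}$, where a boundary condition may leave some coordinates of $x(0)$ free.
\end{itemize}
We may require that $L$ be convex in $x'$, and for the second statement a single polynomial with rational coefficients suffices. Thus the opening words of the direct method, ``let $v$ be the infimum of $I$'', already have the full strength of $\Pi^1_1$-comprehension for polynomial integrands. Algorithms fail correspondingly badly. There is a problem with rational data whose minimum is $0$, but in which every hyperarithmetical curve has action at least $1$. For one fixed $L$, the set of rational endpoints at which the infimum vanishes is $\Sigma^1_1$-complete.

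It may seem that $\aca$ should produce the infimum, by running through the polygonal curves with rational vertices. This can give the wrong number. Lavrentiev \cite{Lavrentiev} discovered that the infimum over absolutely continuous curves may be smaller than the infimum over Lipschitz curves, and Mani\`a \cite{Mania} gave the polynomial example $(x^3-t)^2(x')^6$; see also \cite{BM,BGH}. Our results show that this gap is as complicated as its definition allows.

Undecidability in analysis has a long history. Richardson \cite{Richardson} used the sine function to turn Diophantine problems into problems about real functions. Adler \cite{Adler} and Denef and Lipshitz \cite{DL} obtained undecidable problems about algebraic differential equations, and Gra\c{c}a, Campagnolo and Buescu \cite{GCB} showed that polynomial differential equations can simulate Turing machines in the presence of errors. Transfinite computation appears in the work of Bournez and Gozzi \cite{BG} on equations with discontinuous right-hand sides, and Bournez and N\'u\~nez \cite{BN} study the reverse mathematics of differential equations, from polynomial to discontinuous. We use Richardson's idea, as well as the idea of drawing a tree in Euclidean space so that its branches become curves, which is familiar from descriptive set theory \cite{Becker}. To our knowledge, no earlier result places polynomial variational problems beyond the hyperarithmetical hierarchy.

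Let us outline the construction. A version of Mani\`a's integrand forces one coordinate $s$ of any curve of small action to behave like $t^{1/M}$, where $M$ is large. Near $t=0$ the curve then has very little time in comparison with the scale $s$, so that a quadratic penalty acts almost as an exact constraint. Quotients by $s$ serve as unbounded variables, and rotations recognize when these variables are integers. By Matiyasevich's theorem, we can then confine the motion of the curve to a prescribed effectively open set. We choose this set to be a thickened copy of a tree. Read backwards in time, the curve must go out to infinity along a branch in order to meet its boundary condition at $t=0$. Since it may wait as long as it likes before each step, every branch is available.

We formalize variational problems in \S\ref{secProblems}, build the open set in \S\ref{secMazes}, and define the polynomial in \S\ref{secLagrangian}. We pass from curves to branches in \S\ref{secSound} and from branches to curves in \S\ref{secComplete}. The reversals are in \S\ref{secReversals}, and \S\ref{secConc} states the main theorems in full.

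\section{Variational problems in second-order arithmetic}\label{secProblems}

We follow \cite{Simpson} for the subsystems of second-order arithmetic and for the coding of analysis. As in \cite{FSY}, a \emph{potential} is a lower semi-continuous function with values in $[0,\infty]$. A point $x_*$ is \emph{$\varepsilon$-critical} for a potential $I$ if no $x\neq x_*$ satisfies $\varepsilon d(x_*,x)\le I(x_*)-I(x)$. We rely on three known results.

\begin{Theorem}\label{thmKnown}\
\begin{enumerate}[label=(\roman*)]
\item\label{itTrees} Over $\rca$, $\pica$ is equivalent to the statement that $\{i:T_i\text{ has a path}\}$ exists for every sequence $(T_i)_{i\in\Nb}$ of subtrees of $\Nb^{<\Nb}$ \cite[Lemma~VI.1.1]{Simpson}.
\item\label{itLVP} $\pica$ proves that if $I$ is a potential on a complete separable metric space, $I(x_0)<\infty$ and $\varepsilon>0$, then $I$ has an $\varepsilon$-critical point $x_*$ with $\varepsilon d(x_0,x_*)\le I(x_0)-I(x_*)$ \cite[Theorem~11.3]{FSY}.
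\item\label{itMRDP} For every $\Sigma^0_1$ property $\varphi(\bar a)$ of integers without set parameters, there is an integer polynomial $D$ such that Peano arithmetic proves that $\varphi(\bar a)$ holds if and only if $D(\bar a,\bar n)=0$ for some integers $\bar n$ \textup(Matiyasevich's theorem; see \cite[\S I.3]{HP}\textup).
\end{enumerate}
\end{Theorem}

Our base theory is $\aca$, which supports Lebesgue integration on an interval (see \cite[\S X.1]{Simpson} and \cite{Yu}). We use H\"older's inequality, the monotone and dominated convergence theorems, and the chain rule for absolutely continuous functions. The Euclidean norm is written $|\cdot|$, and $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are the sum and maximum norms.

\begin{Definition}[$\aca$]
A \emph{curve} is an element $x$ of $W^{1,1}([0,1];\Rb^n)$, coded by $x(1)\in\Rb^n$ and $x'\in L^1$. Its variation on an interval $J$ is $\Var_J(x)=\int_J\|x'\|_1$. A \emph{boundary condition} prescribes $x(1)$ and some coordinates of $x(0)$, and it is \emph{fixed} if it prescribes all of them. The curves that satisfy it are \emph{admissible}. They form a complete separable metric space with $d(x,\tilde x)=\Var_{[0,1]}(x-\tilde x)$.

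A \emph{Lagrangian} is a polynomial $L(t,x,p)$ with real coefficients that is non-negative everywhere. It is \emph{convex} if it is a convex function of $p$. The \emph{action} of a curve $x$ is $I(x)=\int_0^1L(t,x,x')\,dt\in[0,\infty]$.
\end{Definition}

For the dense set we take one admissible affine curve plus the rational polygonal curves that vanish in the prescribed places. To code $I$, let $L_k$ be the product of $L$ with the piecewise linear function of $|x|+|p|$ that equals $1$ up to $k$ and $0$ from $k+1$ onward. The integral of $L_k$ is a Lipschitz function of the curve, and $I$ is the supremum of these integrals. Hence $I$ is a potential, and ``$I(x)<q$'' is arithmetical.

\begin{Definition}
Fix a Lagrangian and a boundary condition. The action \emph{has an infimum} if some real $v$ is the greatest lower bound of the actions of admissible curves. \emph{Ekeland's principle} for the action says that for every $\varepsilon>0$ and every admissible $x_0$ with $I(x_0)<\infty$, there is an $\varepsilon$-critical admissible curve $x_*$ with $I(x_*)\le I(x_0)$. The \emph{localized} principle requires in addition that $\varepsilon d(x_0,x_*)\le I(x_0)-I(x_*)$.
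\end{Definition}

\begin{Proposition}[$\pica$]\label{propUpper}
For every Lagrangian and every boundary condition, the action has an infimum and satisfies the localized Ekeland principle.
\end{Proposition}

\begin{proof}
The set of rationals $q$ such that $I(x)<q$ for some admissible $x$ is $\Sigma^1_1$, so it exists. It is bounded below, and it is non-empty because affine curves have finite action. Its infimum is the required number. The second assertion is a case of Theorem~\ref{thmKnown}\ref{itLVP}.
\end{proof}

\section{Mazes}\label{secMazes}

In this section we turn a tree into an open subset of $\Rb^6$ and give that set a Diophantine description.

\begin{Definition}
A \emph{labelled tree} is a non-empty primitive recursive tree $T\subseteq\Nb^{<\Nb}$ with a primitive recursive map $\kappa\colon T\to\Qb^2$ such that $\|\kappa(\sigma')-\kappa(\sigma)\|_\infty\le4^{-|\sigma|}$ whenever $\sigma'$ is a child of $\sigma$. For a path $f$ through $T$, put $\kappa(f)=\lim_n\kappa(f\rest n)$.
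\end{Definition}

We fix a labelled tree until the end of \S\ref{secComplete}. Let $\#\sigma\in\Nb$ be the code of $\sigma$, and associate with $\sigma\in T$ the line
\[
\ell_\sigma=\begin{cases}\{\#\sigma\}\times\Rb\times\{0\}&\text{if $|\sigma|$ is even,}\\ \Rb\times\{\#\sigma\}\times\{1\}&\text{if $|\sigma|$ is odd.}\end{cases}
\]
If $\sigma$ is not the root, then its \emph{bridge} is $\{\#\sigma_0\}\times\{\#\sigma_1\}\times[0,1]$, where $\sigma_0$ and $\sigma_1$ are $\sigma$ and its parent, ordered so that $|\sigma_0|$ is even. The bridge joins the lines of these two nodes. Let $\Gamma_\sigma$ be the union of $\ell_\sigma$ with the bridge of $\sigma$, if there is one.

Two different lines are at distance at least $1$. The same is true of two different bridges, and of a bridge and a line that it does not join. Therefore
\begin{equation}\label{eqSep}
\dist(\Gamma_\sigma,\Gamma_\tau)\ge1\quad\text{unless $\sigma=\tau$ or one is the parent of the other.}
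\end{equation}
For $z=(\xi,y,w)\in\Rb^3\times\Rb^2\times\Rb$, let
\[
\mu_\sigma(z)=\min\bigl\{\tfrac14-\dist(\xi,\Gamma_\sigma),\ 5\cdot4^{-|\sigma|}-\|y-\kappa(\sigma)\|_\infty,\ w-16^{-|\sigma|}\bigr\}.
\]
This function is $1$-Lipschitz. Put $O_\sigma=\{z:\mu_\sigma(z)>0\}$. The \emph{maze} is $O=\bigcup_{\sigma\in T}O_\sigma$.

\begin{Definition}[$\aca$]
A \emph{route} is a sequence of points $z^k=(\xi^k,y^k,w^k)$ such that each segment $[z^k,z^{k+1}]$ lies in some $O_\sigma$, the numbers $w^k$ tend to $0$, and the \emph{size}
\[
\sum_k\Bigl(\|y^{k+1}-y^k\|_1+\bigl|\sqrt{w^{k+1}}-\sqrt{w^k}\bigr|\Bigr)
\]
is finite. Its \emph{target} is $\lim_ky^k$.
\end{Definition}

Movement of $\xi$ does not count toward the size.

\begin{Lemma}[$\aca$]\label{lemRoute}
Let $z=(\xi,y,w)\in O_\tau$, and let $g$ be a path through $T$ with $g\rest n\sqsubseteq\tau$. Then there is a route from $z$ with target $\kappa(g)$ and size at most $25\cdot4^{-n}+\sqrt w$.
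\end{Lemma}

\begin{proof}
A \emph{station} of $\sigma$ is a point $(\zeta,\kappa(\sigma),2\cdot16^{-|\sigma|})$ with $\zeta\in\ell_\sigma$. Let $\sigma'$ be a child of $\sigma$. From any station of $\sigma$ we reach a station of $\sigma'$ in three segments: slide along $\ell_\sigma$ to the bridge of $\sigma'$, cross the bridge, and change $(y,w)$. The first segment lies in $O_\sigma$. The other two lie in $O_{\sigma'}$, because $\|\kappa(\sigma)-\kappa(\sigma')\|_\infty\le4\cdot4^{-|\sigma'|}$. From any station of $\sigma'$ we reach a station of $\sigma$ by sliding to the bridge and reversing the last two segments. Either passage adds at most $4\cdot4^{-|\sigma|}$ to the size.

Starting from $z$, move $\xi$ to a nearest point of $\Gamma_\tau$ and then along $\Gamma_\tau$ to $\ell_\tau$. Next change $(y,w)$ so as to arrive at a station of $\tau$. These segments lie in $O_\tau$ and add at most $12\cdot4^{-n}+\sqrt w$. Finally, go from station to station back to $g\rest n$ and then out along $g$. This adds at most $2\sum_{k\ge n}4\cdot4^{-k}<11\cdot4^{-n}$.
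\end{proof}

Call $(p,q)\in\Zb^6\times\Zb$ a \emph{key} if $q\ge1$ and $\mu_\sigma(p/q)>3/q$ for some $\sigma\in T$. This is a $\Sigma^0_1$ property. By Theorem~\ref{thmKnown}\ref{itMRDP}, fix an integer polynomial $D$ in $m\ge7$ variables such that $(p,q)$ is a key if and only if $D(p,q,n_8,\dots,n_m)=0$ for some integers $n_8,\dots,n_m$.

\begin{Lemma}[$\aca$]\label{lemKeys}\
\begin{enumerate}[label=(\roman*)]
\item\label{itKeySound} If $(p,q)$ is a key and $|qz-p|<3$, then $z\in O$.
\item\label{itKeyComplete} A segment in $O_\sigma$ can be cut into finitely many pieces, each contained in $\{z:|qz-p|<2\}$ for some key $(p,q)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Item \ref{itKeySound} holds because each $\mu_\sigma$ is $1$-Lipschitz. For \ref{itKeyComplete}, choose $q$ such that $\mu_\sigma>5/q$ on the segment, and cut the segment into pieces of length less than $1/(2q)$. For each piece, choose $p\in\Zb^6$ with $|qz-p|\le\sqrt6/2$ at one of its ends. Then $|qz-p|<2$ on the whole piece, and $\mu_\sigma(p/q)>3/q$.
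\end{proof}

\section{The Lagrangian of a labelled tree}\label{secLagrangian}

We begin with a form of Mani\`a's estimate. For an integer $M\ge3$, let
\[
\Man_M(t,s,s')=9\cdot7^{2M}\,(s^M-t)^2\,(s')^{2M}.
\]

\begin{Lemma}[$\aca$]\label{lemClock}
Let $s$ be a real-valued curve with $s(1)=1$ and $\int_0^1\Man_M(t,s,s')\,dt<1$. Then $s(t)\ge\frac12t^{1/M}$ for all $t$. If also $s(0)=0$, then $s(t)\le2t^{1/M}$ for all $t$.
\end{Lemma}

\begin{proof}
If the lower bound fails, then it fails at some $t_0>0$. Let $t_2$ be the first time after $t_0$ at which $s=\frac34t^{1/M}$, and let $t_1$ be the last time before $t_2$ at which $s=\frac12t^{1/M}$. If instead $s(0)=0$ and $s(t_2)>2t_2^{1/M}$ for some $t_2$, let $t_1\ge0$ be the last time before $t_2$ at which $s=\frac32t^{1/M}$. In both cases we have $|s^M-t|\ge s^M/3\ge0$ on $[t_1,t_2]$, and
\[
s(t_2)^2-s(t_1)^2\ge\tfrac5{16}\,t_2^{2/M}.
\]
By H\"older's inequality,
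\[
\int_{t_1}^{t_2}\Man_M\ge7^{2M}\int_{t_1}^{t_2}(ss')^{2M}\ge7^{2M}\Bigl(\tfrac5{32}\,t_2^{2/M}\Bigr)^{2M}t_2^{1-2M}=\Bigl(\tfrac{35}{32}\Bigr)^{2M}t_2^{5-2M}>1,
\]
which is a contradiction.
\end{proof}

The curves of our problem have the coordinates
\[
s,u_1,u_2\in\Rb,\qquad y\in\Rb^2,\qquad \Xi\in\Rb^3,\qquad \Theta\in\Rb^{m+1},\qquad Z\in\Cb^{m+1},\qquad N\in\Rb^2.
\]
The entries of $\Theta$ and $Z$ are indexed by $0,\dots,m$, and a complex coordinate counts as two real ones. We call $s$ the \emph{clock} and $\Xi,\Theta,Z,N$ the \emph{scaled coordinates}. Put $w_k=s+u_k^2$ for $k=1,2$, and where $s>0$ put
\[
\xi=\Xi/s,\qquad\theta=\Theta/s,\qquad E=Z/s,\qquad\nu=N/s,\qquad z=(\xi,y,w_1)\in\Rb^6.
\]
Consider the following polynomials in $z$, $\theta$, $\nu$ and the real and imaginary parts of $E$:
\begin{align*}
P_1&=(\theta_0-6)(7-\theta_0)-\nu_1^2,\\
P_2&=\theta_0^{\deg D}\,D(\theta_1/\theta_0,\dots,\theta_m/\theta_0),\\
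P_3&=\textstyle\sum_{j=1}^6(\theta_7z_j-\theta_j)^2+\nu_2^2-4\theta_0^2,\\
P&=\textstyle\sum_{j=0}^m|E_j-1|^2+P_1^2+P_2^2+P_3^2,\\
Q&=\textstyle\sum_{j=0}^m\bigl(|E_j-1|^2+\theta_j^2\bigr).
\end{align*}
The intention is that $E_j=e^{\ii\theta_j}$. In that case $P=0$ says that $\theta_0=2\pi$ and that $\theta/2\pi$ exhibits a key for $z$. The role of $Q$ is to rule out a constant phase error in $E_j$.

Let $b=\deg P$, so that $b\ge8$, and let $M=20b$. Define
\begin{align*}
R&=s^6\sum_{j=0}^m|E_j'-\ii\theta_j'E_j|^2+s^{2b}P^2\bigl(s^4|\xi'|^2+(w_1')^2\bigr)+s^{2b}Q^2(w_2')^2,\\
L_T&=\Man_M(t,s,s')+R.
\end{align*}
Both $s^bP$ and $s^bQ$ are polynomials in the coordinates. Moreover,
\[
s^3(E_j'-\ii\theta_j'E_j)=s(sZ_j'-s'Z_j)-\ii(s\Theta_j'-s'\Theta_j)Z_j,\qquad s^2\xi'=s\Xi'-s'\Xi,\qquad w_k'=s'+2u_ku_k'.
\]
So $R$ is a sum of squares of linear forms in the velocities, with polynomial coefficients. Hence \emph{$L_T$ is a convex Lagrangian with rational coefficients}. It vanishes whenever the velocities of all coordinates other than $y$ vanish. Let $I_T$ be its action.

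Let $x^1$ be the rational point given by
\[
s=u_1=u_2=1,\quad y=\kappa(\varnothing),\quad\Xi=(\#\varnothing,0,0),\quad\Theta=0,\quad Z=(1,\dots,1),\quad N=0.
\]
At this point $z\in O_\varnothing$. A \emph{$T$-curve} is a curve $x$ such that $x(1)=x^1$ and all coordinates of $x(0)$ other than $y$ are zero.

\section{Curves of small action}\label{secSound}

Throughout this section, $x$ is a $T$-curve with $I_T(x)<1$. By Lemma~\ref{lemClock},
\begin{equation}\label{eqClock}
\tfrac12t^{1/M}\le s(t)\le2t^{1/M}.
\end{equation}
Thus $\xi,\theta,E,\nu$ are defined for $t>0$, are absolutely continuous away from $0$, and are $O(t^{-1/M})$. Asymptotic notation refers to $t\to0$, and the implied constants may depend on $x$. Put $\alpha(t)=\int_0^tL_T$ and $H_j=E_je^{-\ii\theta_j}$. Call $t>0$ a \emph{check time} if $P<t^{1/4}$ at $t$, and a \emph{calibration time} if $Q<t^{1/4}$ at $t$.

\begin{Lemma}[$\aca$]\label{lemTimes}\
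\begin{enumerate}[label=(\roman*)]
\item\label{itCreep} If an interval $J\subseteq(0,t]$ contains no check time, then $\int_J(|\xi'|+|w_1'|)=O(t^{1/8})$, uniformly in $J$.
\item\label{itOften} There are arbitrarily small check times and arbitrarily small calibration times.
\item\label{itPhase} For each $j$, we have $|H_j(t)-1|=O\bigl(t^{1/2-3/M}\alpha(t)^{1/2}\bigr)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\ref{itCreep} At almost every $\tau\in J$, the definition of $R$ and \eqref{eqClock} give
\[
|\xi'|+|w_1'|=O\bigl(\tau^{-1/4-(b+2)/M}\bigr)\sqrt{L_T}.
\]
Since $(b+2)/M\le1/10$, the Cauchy--Schwarz inequality bounds the integral by $O(t^{1/4-1/10})$.

\ref{itOften} Suppose that there are no check times near $0$. As $w_1(0)=0$, item \ref{itCreep} gives $w_1(t)=O(t^{1/8})$. This is impossible, because $w_1\ge s\ge\frac12t^{1/M}$ and $M>8$. The same argument with $Q$ and $w_2$ applies to calibration times.

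\ref{itPhase} We have $|H_j'|=|E_j'-\ii\theta_j'E_j|\le s^{-3}\sqrt{L_T}$, and hence
\[
\int_0^t|H_j'|=O\bigl(t^{1/2-3/M}\alpha(t)^{1/2}\bigr).
\]
So $H_j$ has a limit at $0$. Along calibration times tending to $0$ we have $\theta_j\to0$ and $E_j\to1$, so the limit is $1$.
\end{proof}

The next lemma says that an approximate check has an exact consequence.

\begin{Lemma}[$\aca$]\label{lemInMaze}
At every sufficiently small check time $t$, we have $z(t)\in O$.
\end{Lemma}

\begin{proof}
At a check time, each of $|E_j-1|$, $|P_1|$, $|P_2|$ and $|P_3|$ is less than $t^{1/8}$. By Lemma~\ref{lemTimes}\ref{itPhase},
\[
|e^{\ii\theta_j}-1|\le|H_j-1|+|E_j-1|=O(t^{1/8}).
\]
Hence $\theta_j=2\pi n_j+O(t^{1/8})$ for some integers $n_j$. The polynomials $P_1,P_2,P_3$ have degree at most $b$, and their arguments are $O(t^{-1/M})$. Replacing each $\theta_j$ by $2\pi n_j$ therefore changes them by $O(t^{1/8-b/M})=o(1)$. So all three are still $o(1)$ after the replacement.

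From $P_1$ we get $(2\pi n_0-6)(7-2\pi n_0)\ge-o(1)$, so $n_0=1$ when $t$ is small. From $P_2$ we then get that the integer $D(n_1,\dots,n_m)$ is $o(1)$, so it is zero. Thus $p=(n_1,\dots,n_6)$ and $q=n_7$ form a key. Finally, $P_3$ gives $|qz-p|^2\le4+o(1)$, and Lemma~\ref{lemKeys}\ref{itKeySound} applies.
\end{proof}

\begin{Proposition}[$\aca$]\label{propSound}
There is a path $f$ through $T$, arithmetical in $x$, such that $y(0)=\kappa(f)$. Moreover, for each $n$ and every sufficiently small check time $t$, we have $z(t)\in O_\tau$ for some $\tau\sqsupseteq f\rest n$.
\end{Proposition}

\begin{proof}
Fix $n$. Choose $t_n>0$ so small that
\begin{itemize}
\item $z(t)\in O$ at all check times $t\le t_n$,
\item $w_1<16^{-n}$ on $[0,t_n]$, and
\item $\int_J|\xi'|<\frac12$ for every interval $J\subseteq(0,t_n]$ without check times.
\end{itemize}
If $t\le t_n$ and $z(t)\in O_\tau$, then $16^{-|\tau|}<w_1(t)$, so $|\tau|>n$. We claim that $\tau\rest n$ is the same for all check times $t\le t_n$ and all $\tau$ with $z(t)\in O_\tau$.

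For $\rho\in T$ of length $n$, let $G_\rho$ be the union of the sets $\Gamma_\tau$ with $\rho\sqsubseteq\tau\in T$. By \eqref{eqSep}, any two of the sets $G_\rho$ are at distance at least $1$. Suppose that two different strings occur as $\tau\rest n$, and let $\rho$ be one of them. At each check time in $(0,t_n]$, the continuous function $\dist(\xi(t),G_\rho)$ is either less than $\frac14$ or greater than $\frac34$, and both cases occur. So there is an interval $J\subseteq(0,t_n]$ on which this function passes between $\frac14$ and $\frac34$ without leaving $[\frac14,\frac34]$. This interval contains no check time, yet $\int_J|\xi'|\ge\frac12$. This contradiction proves the claim.

The check times form an open set. The common string is therefore the unique $\rho$ of length $n$ such that, at arbitrarily small rational check times, $z$ lies in some $O_\tau$ with $\tau\sqsupseteq\rho$. This description is arithmetical, and as $n$ varies it defines a path $f$. If $z(t)\in O_\tau$ and $\tau\sqsupseteq f\rest n$, then $\|y(t)-\kappa(f\rest n)\|_\infty\le7\cdot4^{-n}$. Since $y$ is continuous at $0$, it follows that $y(0)=\kappa(f)$.
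\end{proof}

\section{Following a route}\label{secComplete}

We now construct curves, working backwards in time. Call a point $a$ of the coordinate space \emph{tuned} if its clock is positive and $E_j=e^{\ii\theta_j}$ for all $j$. Write $\|a\|_*$ for the sum norm of its coordinates other than $y$.

\begin{Lemma}[$\aca$]\label{lemFollow}
Let $a$ be a tuned point with clock $s_0$, and suppose that a route of size $\Lambda$ starts at the value of $z$ at $a$. Let $s$ be a non-decreasing absolutely continuous function on $[0,t_0]$ with $s(0)=0$, $s(t_0)=s_0$, and $s(t)>0$ for $t>0$. Then there is a curve $x$ on $[0,t_0]$ with clock $s$ such that
\begin{enumerate}[label=(\roman*)]
\item $x(t_0)=a$, $y(0)$ is the target of the route, and the other coordinates of $x(0)$ are zero;
\item $R=0$ almost everywhere along $x$;
\item $\Var_{[0,t_0]}(x)\le2\Lambda+2\|a\|_*+4\sqrt{s_0}$.
\end{enumerate}
\end{Lemma}

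\begin{proof}
We first describe a sequence of moves of the variables $z,w_2,\theta,\nu$, starting from their values at $a$. We always keep $E_j=e^{\ii\theta_j}$, and a variable stays fixed unless it is mentioned. Cut the segments of the route as in Lemma~\ref{lemKeys}\ref{itKeyComplete}. For each piece in turn, take its key $(p,q)$ and integers with $D(p,q,n_8,\dots,n_m)=0$, and make four moves.
\begin{enumerate}
\item Move $\theta$ and $\nu$ linearly to
\[
\theta=2\pi(1,p,q,n_8,\dots,n_m),\quad\nu_1=\sqrt{(2\pi-6)(7-2\pi)},\quad\nu_2=2\pi\sqrt{4-|qz-p|^2}.
\]
\item Move $z$ along the piece, with $\nu_2$ given by the same formula.
\item Move $\theta$ linearly to $0$.
\item Move $w_2$ linearly to half its value.
\end{enumerate}
Each move is a smooth path on which $w_1$ and $w_2$ are positive. The variables $\xi$ and $w_1$ change only in moves of type (2), during which $P=0$. The variable $w_2$ changes only in moves of type (4), during which $Q=0$.

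Next we make these variables functions of $s\in(0,s_0]$. We shall choose positive numbers $s_k$ with $s_{k+1}<s_k/2$. For $k\ge1$, perform the $k$-th move as $s$ decreases from $s_k$ to $s_k/2$, and keep the variables fixed at all other values of $s$. Define the scaled coordinates by multiplying by $s$. Put $u_j=\pm\sqrt{w_j-s}$, with the sign that $u_j$ has at $a$. We require $2s_k$ to be smaller than every value of $w_1$ and $w_2$ in the $k$-th move, so that these square roots are real.

On $[s_1,s_0]$ no move takes place. There, a scaled coordinate varies by at most its absolute value at $a$, and each $u_j$ varies by at most $\sqrt{s_0}$. On $[s_{k+1},s_k]$ with $k\ge1$, a scaled coordinate $s\chi$ has absolute value and variation at most $s_k(\max|\chi|+\Var\chi)$, where the maximum and variation refer to the $k$-th move. On the same interval $w_j\ge2s$, so
\[
|du_j|\le\sqrt2\,\bigl|d\sqrt{w_j}\bigr|+\frac{|ds|}{\sqrt{2w_j}}.
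\]
The bounds for the scaled coordinates tend to zero with $s_k$, and so does the integral of the last term. We choose $s_k$ so that these quantities add up to less than $2^{-k-1}\sqrt{s_0}$. All these choices are arithmetical.

The total variation of $y$ and $\sqrt{w_1}$ is $\Lambda$. That of $\sqrt{w_2}$ is its value at $a$, which is at most $|u_2|+\sqrt{s_0}$, with $u_2$ evaluated at $a$. Adding the contributions gives the bound in (iii). As $s\to0$, the scaled coordinates and the $u_j$ tend to zero, and $y$ tends to the target. We have thus defined a function of $s\in[0,s_0]$ that is continuous, of bounded variation, and absolutely continuous away from $0$. It is therefore absolutely continuous.

Let $x$ be its composition with the given non-decreasing function $s(t)$. Then $x$ is absolutely continuous and satisfies (i) and (iii). The first sum in $R$ vanishes because $E_j=e^{\ii\theta_j}$. The other terms vanish because, at each $t>0$, either $P=0$ or $\xi$ and $w_1$ are locally constant, and either $Q=0$ or $w_2$ is locally constant.
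\end{proof}

\begin{Proposition}[$\aca$]\label{propComplete}
For every path $f$ through $T$ there is a $T$-curve $x$ with $y(0)=\kappa(f)$ and $I_T(x)=0$.
\end{Proposition}

\begin{proof}
The point $x^1$ is tuned. Apply Lemma~\ref{lemRoute} with $\tau=\varnothing$ and $n=0$, and then Lemma~\ref{lemFollow} with $s(t)=t^{1/M}$.
\end{proof}

For Ekeland's principle we need more. An arbitrary curve of small action, which need not obey any constraint exactly, must be diverted to a nearby path by a small perturbation.

\begin{Proposition}[$\aca$]\label{propSwitch}
Let $x$ be a $T$-curve with $I_T(x)<1$, and let $f$ be its path from Proposition~\ref{propSound}. Let $g$ be a path through $T$ with $g\rest n=f\rest n$, and let $\gamma>0$. Then there is a $T$-curve $\tilde x$ with $\tilde y(0)=\kappa(g)$ such that
\[
I_T(\tilde x)\le I_T(x)+\gamma\qquad\text{and}\qquad d(x,\tilde x)\le50\cdot4^{-n}+\gamma.
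\]
\end{Proposition}

\begin{proof}
Let $\eta$ be a small check time, so that $z(\eta)\in O_\tau$ for some $\tau\sqsupseteq g\rest n$. Asymptotic notation now refers to $\eta\to0$. We put $\tilde x=x$ on $[\eta,1]$.

On $[0,\eta]$ we use the clock $\tilde s(t)=\min_{[t,\eta]}s$. It is non-decreasing and satisfies \eqref{eqClock}. The set where $\tilde s<s$ is a union of disjoint open intervals. On each of them $\tilde s$ is constant, and $s$ takes this constant value at both ends. Hence $\tilde s$ is absolutely continuous, with $\tilde s'=0$ on this set and $(\tilde s,\tilde s')=(s,s')$ almost everywhere off it. In particular, $\Man_M(t,\tilde s,\tilde s')\le\Man_M(t,s,s')$ almost everywhere.

On $[\eta/2,\eta]$, keep $z,w_2,\theta,\nu$ at their values at $\eta$. Let $\tilde H_j$ be the affine function with $\tilde H_j(\eta/2)=1$ and $\tilde H_j(\eta)=H_j(\eta)$, and put $\tilde E_j=\tilde H_je^{\ii\theta_j}$. Recover the coordinates from these variables and from $\tilde s$, as in Lemma~\ref{lemFollow}. This is possible because $\tilde s\le s(\eta)\le w_k(\eta)$. Only the first sum in $R$ can be non-zero on this interval. By \eqref{eqClock} and Lemma~\ref{lemTimes}\ref{itPhase}, its integral is at most
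\[
\bigl(2\eta^{1/M}\bigr)^6\cdot\frac2\eta\sum_j|H_j(\eta)-1|^2=O(\alpha(\eta))=o(1).
\]
Since $\tilde s$ is monotone and $\|x(\eta)\|_*=o(1)$, the variation of $\tilde x$ on $[\eta/2,\eta]$ is $o(1)$.

The point $\tilde x(\eta/2)$ is tuned, $\|\tilde x(\eta/2)\|_*=o(1)$, and the value of $z$ there is $z(\eta)\in O_\tau$. Lemma~\ref{lemRoute} gives a route from $z(\eta)$ with target $\kappa(g)$ and size at most $25\cdot4^{-n}+o(1)$. Define $\tilde x$ on $[0,\eta/2]$ by Lemma~\ref{lemFollow}, with the clock $\tilde s$. Then $I_T(\tilde x)\le I_T(x)+o(1)$ and
\[
d(x,\tilde x)\le\Var_{[0,\eta]}(x)+\Var_{[0,\eta]}(\tilde x)\le50\cdot4^{-n}+o(1).
\]
It remains to take $\eta$ small enough.
\end{proof}

\section{Reversals}\label{secReversals}

So far the action only distinguishes the labels of paths from other points. We now let it measure the second entry of the label. Given a labelled tree and a real $\beta$, let $S_\beta$ be the class of those $\rho$ such that $(\beta,\rho)=\kappa(f)$ for some path $f$.

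Replace the coordinate $y_2$ by two coordinates $r$ and $\lambda$, substitute $y_2=r+\lambda$ in $L_T$, and put
\[
L_T^+=L_T+(r')^2.
\]
Let $I_T^+$ be the corresponding action. The boundary condition $\mathcal B_\beta$ is as follows. At $t=1$, we require $r=0$ and give the other coordinates the values determined by $x^1$. At $t=0$, we require $y_1=\beta$, leave $r$ free, and require all other coordinates to vanish. An admissible curve thus determines a $T$-curve with $y(0)=(\beta,r(0))$.

\begin{Lemma}[$\aca$]\label{lemFree}
If $x$ is admissible for $\mathcal B_\beta$ and $I_T^+(x)<1$, then $r(0)\in S_\beta$ and $I_T^+(x)\ge r(0)^2$. For every $\rho\in S_\beta$ there is an admissible curve with $r(0)=\rho$ and action $\rho^2$.
\end{Lemma}

\begin{proof}
The first assertion follows from Proposition~\ref{propSound} and the Cauchy--Schwarz inequality. For the second, take the curve of Proposition~\ref{propComplete} and put $r=(1-t)\rho$ and $\lambda=y_2-r$.
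\end{proof}

A second use of Mani\`a's integrand removes the free coordinate.

\begin{Lemma}[$\aca$]\label{lemFixed}
There are a convex Lagrangian and a fixed boundary condition, all of whose data are rational polynomials in $\beta$, with the following properties. An admissible curve of action less than $1$ has action at least $2\rho^2$ for some $\rho\in S_\beta$. For every $\rho\in S_\beta$, some admissible curve has action $2\rho^2$.
\end{Lemma}

\begin{proof}
We work on $[-1,1]$; an affine change of time transfers the problem to $[0,1]$. Let $F$ be the sum of the squares of $y_1-\beta$ and of all coordinates other than $y_1$ and $r$. Thus $F=0$ is the condition that $\mathcal B_\beta$ imposes at $t=0$. Add three coordinates $c,h,k$, and take the Lagrangian
\[
L_T^++\Man_3(t,c,c')+(Fhc')^4+\bigl((h+c-k^2)c'\bigr)^4.
\]
At $t=1$, impose the conditions of $\mathcal B_\beta$ and $(c,h,k)=(1,0,1)$. At $t=-1$, impose $F=0$, $r=0$ and $(c,h,k)=(-1,1,0)$.

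Given $\rho\in S_\beta$, use the curve of Lemma~\ref{lemFree} on $[0,1]$. On $[-1,0]$, let $r=(1+t)\rho$ and keep $F=0$. On the whole interval, let $c=t^{1/3}$, $h=\max\{-c,0\}$ and $k=\sqrt{\max\{c,0\}}$. Every term of the Lagrangian other than $(r')^2$ then vanishes, so the action is $2\rho^2$.

Conversely, consider an admissible curve of action less than $1$. Lemma~\ref{lemClock}, applied to $c(t)$ and to $-c(-t)$, shows that $c(0)=0$ and that $c(-\eta)\le-\frac12\eta^{1/3}$ for $0<\eta\le1$. Where $c<0$ we have $h-(h+c-k^2)\ge|c|$, so one of $|h|$ and $|h+c-k^2|$ is at least $|c|/2$. Suppose that $F>0$ at $t=0$. Then, on some interval to the left of $0$, the Lagrangian is at least a positive constant times $(cc')^4$. But H\"older's inequality gives
\[
\int_{-\eta}^0(cc')^4\ge\eta^{-3}\bigl(\tfrac12c(-\eta)^2\bigr)^4\ge8^{-4}\eta^{-1/3},
\]
which is unbounded as $\eta\to0$. Hence $F=0$ at $t=0$. By Lemma~\ref{lemFree} we have $r(0)\in S_\beta$, and the action is at least $\int_{-1}^1(r')^2\ge2r(0)^2$.
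\end{proof}

We apply these lemmas to one particular tree. It follows the plan of \cite[Proposition~9.5]{FSY}, where exhibiting a path through the $i$-th tree of a sequence lowers the potential by a geometrically small amount. For $A\subseteq\Nb$, let
\[
\wt(A)=\sum_{i\in A}4^{-i-2}\in[0,\tfrac1{12}].
\]
If $A$ and $A'$ differ at or below $i$, then
\begin{equation}\label{eqDigits}
|\wt(A)-\wt(A')|\ge\tfrac23\cdot4^{-i-2}.
\end{equation}
A set $B$ codes the trees $T_i^B=\{\tau:\langle i,\tau'\rangle\in B\text{ for all }\tau'\sqsubseteq\tau\}$, and every sequence of trees arises in this way. For $p\in\Nb^\Nb$, let $(p)_i(n)=p(\langle i,n\rangle)$, where the pairing function satisfies $\langle i,n\rangle\ge i$.

Identify a triple $(B,C,p)$, where $B,C\subseteq\Nb$, with the sequence whose $k$-th term is $(B(k),C(k),p(k))$. The condition
\[
(p)_i\text{ is a path through }T_i^B\text{ for every }i\in C
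\]
is $\Pi^0_1$, so the triples that satisfy it are the paths through a primitive recursive tree $U$. Label a node of $U$ by $(\wt(B_0),\frac12-\wt(C_0))$, where $B_0$ and $C_0$ are the finite parts of $B$ and $C$ that it displays.

Say that $C$ is \emph{certified} for $B$ if $(B,C,p)$ is a path through $U$ for some $p$. The empty set is certified. If $C$ is certified and $T_i^B$ has a path, then $C\cup\{i\}$ is certified, by a triple that agrees with the old one below position $i$. For $\beta=\wt(B)$, \eqref{eqDigits} shows that $S_\beta$ consists of the numbers $\frac12-\wt(C)$ with $C$ certified for $B$.

\begin{Proposition}[$\aca$]\label{propInf}
If the problem that Lemma~\ref{lemFixed} assigns to $U$ has an infimum for every $\beta$, then $\pica$ holds.
\end{Proposition}

\begin{proof}
Let $B$ be given, let $\beta=\wt(B)$, and let $v$ be the infimum. Since $\frac12\in S_\beta$, Lemma~\ref{lemFixed} shows that $v$ is the infimum of the numbers $2\rho^2$ with $\rho\in S_\beta$. Hence $\omega=\frac12-\sqrt{v/2}$ is the supremum of the weights of the certified sets. We claim that $T_i^B$ has a path if and only if
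\begin{equation}\label{eqDecode}
\text{some finite set $A$ satisfies }i\in A\text{ and }|\wt(A)-\omega|<4^{-i-3}.
\end{equation}
Choose a certified $C$ with $\omega-\wt(C)<4^{-i-3}$. If $T_i^B$ has a path, then $i\in C$, for otherwise $C\cup\{i\}$ would be certified and have weight greater than $\omega$. A long enough initial part of $C$ then witnesses \eqref{eqDecode}. Conversely, if $A$ witnesses \eqref{eqDecode}, then $|\wt(A)-\wt(C)|<\frac12\cdot4^{-i-2}$. So $i\in C$ by \eqref{eqDigits}, and $T_i^B$ has a path.

Condition \eqref{eqDecode} is arithmetical in $v$, and so Theorem~\ref{thmKnown}\ref{itTrees} applies.
\end{proof}

\begin{Proposition}[$\aca$]\label{propEkeland}
If Ekeland's principle with $\varepsilon=1/2000$ holds for $L_U^+$ under every boundary condition $\mathcal B_\beta$, then $\pica$ holds.
\end{Proposition}

\begin{proof}
Let $B$ be given and let $\beta=\wt(B)$. By Lemma~\ref{lemFree}, there is an admissible curve of action $\frac14$. So there is an $\varepsilon$-critical admissible curve $x$ with $I_U^+(x)\le\frac14$. By Proposition~\ref{propSound}, $x$ determines a path $f=(B,C,p)$ through $U$ with
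\[
r(0)=\tfrac12-\wt(C)\ge\tfrac5{12}.
\]
By Theorem~\ref{thmKnown}\ref{itTrees}, it suffices to show that $C$ contains every $i$ such that $T_i^B$ has a path.

Suppose that $T_i^B$ has a path but $i\notin C$, and let $\delta=4^{-i-2}$. There is a path $g=(B,C\cup\{i\},\tilde p)$ through $U$ with $g\rest i=f\rest i$. Apply Proposition~\ref{propSwitch}, with $n=i$ and $\gamma=\delta/4$, to the $U$-curve determined by $x$. The resulting $U$-curve has $\tilde y(0)=(\beta,r(0)-\delta)$. Putting
\[
\tilde r(t)=r(t)-\delta(1-t),\qquad\tilde\lambda=\tilde y_2-\tilde r,
\]
we obtain a curve $\tilde x\ne x$ that is admissible for $\mathcal B_\beta$. Now
\[
\int_0^1(\tilde r')^2=\int_0^1(r')^2-2\delta r(0)+\delta^2\le\int_0^1(r')^2-\tfrac34\delta,
\]
so $I_U^+(x)-I_U^+(\tilde x)\ge\delta/2$. On the other hand,
\[
d(x,\tilde x)\le50\cdot4^{-i}+\tfrac14\delta+2\delta<1000\,\delta.
\]
Thus $\varepsilon d(x,\tilde x)\le I_U^+(x)-I_U^+(\tilde x)$, contrary to the choice of $x$.
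\end{proof}

\section{Conclusion}\label{secConc}

We now collect our results, beginning with those on logical strength. Recall that all our Lagrangians are non-negative polynomials.

\begin{Theorem}\label{thmMain}
The following are equivalent over $\aca$:
\begin{enumerate}[label=(\alph*)]
\item\label{itA} $\pica$;
\item\label{itB} the action of every Lagrangian has an infimum under every fixed boundary condition;
\item\label{itC} Ekeland's principle holds for the action of every Lagrangian under every boundary condition;
\item\label{itD} the localized Ekeland principle holds for the action of every Lagrangian under every boundary condition.
\end{enumerate}
In \ref{itB} it is enough to consider a single one-parameter family of problems with convex Lagrangians. In \ref{itC} and \ref{itD} it is enough to consider a single convex Lagrangian with rational coefficients, under boundary conditions that depend on one real number and leave one coordinate free.
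\end{Theorem}

\begin{proof}
By Proposition~\ref{propUpper}, \ref{itA} implies \ref{itB} and \ref{itD}, and \ref{itD} plainly implies \ref{itC}. The restricted forms of \ref{itB} and \ref{itC} imply \ref{itA} by Propositions~\ref{propInf} and~\ref{propEkeland}.
\end{proof}

The construction also determines the complexity of problems with rational data. The next theorem is a statement of ordinary mathematics, and the classes in it are lightface.

\begin{Theorem}\label{thmComplexity}
In each of the following, the Lagrangian is convex and has rational coefficients.
\begin{enumerate}[label=(\roman*)]
\item\label{itAnalytic} For every $\Sigma^1_1$ set $A\subseteq[0,1]^2$, there are a Lagrangian and a rational point $x^1$ with the following property. If $v(y)$ is the infimum of the action on curves from $(y,0,\dots,0)$ to $x^1$, then $v(y)=0$ for $y\in A$ and $v(y)\ge1$ for $y\notin A$. In particular, $v$ need not be Borel, and the set of rational zeros of $v$ can be $\Sigma^1_1$-complete.
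\item\label{itKleeneO} There is a problem with fixed rational endpoints whose minimum is attained and is Turing equivalent to Kleene's $\mathcal O$.
\item\label{itNoHyp} There is a problem with fixed rational endpoints whose minimum is attained and equals $0$, but in which no hyperarithmetical admissible curve has action less than $1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
\ref{itAnalytic} Consider the sequences $(q_k)$ in $\Qb^2$ such that $q_0=0$, $\|q_{k+1}-q_k\|_\infty\le4^{-k}$ for all $k$, and $\lim_kq_k\in A$. Every point of $A$ is the limit of such a sequence. These sequences form a $\Sigma^1_1$ set, which is the projection of the set of paths through a primitive recursive tree $T$. We may assume that a node of length $k$ displays $q_1,\dots,q_k$ and respects the inequalities. Label it by $q_k$. Then $A$ is the set of labels of paths, and Propositions~\ref{propSound} and~\ref{propComplete} apply to $L_T$.

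\ref{itKleeneO} Fix a primitive recursive $B$ such that $W=\{i:T_i^B\text{ has a path}\}$ is $\Sigma^1_1$-complete. Restrict $U$ to the nodes that agree with $B$, and replace the first entry of each label by $0$. The set $W$ is certified and contains every certified set. By Lemma~\ref{lemFixed} with $\beta=0$, the minimum is attained and equals $2(\frac12-\wt(W))^2$. This number is Turing equivalent to $W$ by \eqref{eqDigits}, and hence to $\mathcal O$.

\ref{itNoHyp} Take a primitive recursive tree that has a path but no hyperarithmetical path (Kleene; see \cite[Chapter~III]{Sacks}), and label every node by $0$. Apply Propositions~\ref{propSound} and~\ref{propComplete}, recalling that the path in the former is arithmetical in the curve.
\end{proof}

Our Lagrangians satisfy one of the two hypotheses of Tonelli's existence theorem, namely convexity in the velocity. They cannot also satisfy the other, superlinear growth, since the two together make the infimum a lower semi-continuous function of the endpoints (see \cite{BGH} for the underlying compactness and semi-continuity theorems). We do not know what happens for superlinear Lagrangians that are not convex, or whether the free coordinate can be removed from Theorem~\ref{thmMain}\ref{itC}. Finally, our dimension and degree come from Matiyasevich's theorem and are large. It would be interesting to know whether polynomial problems for real-valued curves already go beyond $\aca$.

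\end{document}
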